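\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Conf}{\mathtt{Conf}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}

\title[Tverberg's theorem via cellular chains]{Tverberg's theorem for cell complexes via cellular chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{52A37, 55R80}

\keywords{topological Tverberg theorem, complementary acyclicity, discretized configuration space, shifted subgroup}

\begin{document}

\begin{abstract}
  Hasui, Kishimoto, Takeda and Tsutaya extended the topological Tverberg theorem from simplices to complementary acyclic regular CW complexes. We give a short self-contained proof of their theorem by calculating with cellular chains. The proof uses no spectral sequence and no equivariant cohomology, and it quotes no theorem of Borsuk--Ulam type: over the field with $r$ elements, a prime power $r$ can be handled like a prime.
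\end{abstract}

\maketitle


\section{Introduction}\label{introduction}

By a theorem of Tverberg \cite{T}, a set of $(d+1)(r-1)+1$ points of $\R^d$ always splits into $r$ parts whose convex hulls share a point. The topological Tverberg theorem is its continuous version: for a prime power $r$, every continuous map from the $(d+1)(r-1)$-simplex to $\R^d$ takes a common value on some $r$ pairwise disjoint faces. It is due to B\'{a}r\'{a}ny, Shlosman and Sz\H{u}cs \cite{BSS} for primes and to \"{O}zaydin \cite{O} and Volovikov \cite{V} for prime powers, and its history is told in \cite{BZ}. Hasui, Kishimoto, Takeda and Tsutaya \cite{HKTT} found a homological condition under which a regular CW complex can take the place of the simplex. The purpose of this paper is to prove their result by elementary means.

Let us recall their condition. The closed cells of a regular CW complex $X$ are called \emph{faces}, and the faces that miss given faces $\sigma_1,\ldots,\sigma_i$ form a subcomplex $X(\sigma_1,\ldots,\sigma_i)$, which is $X$ itself for $i=0$. For $n\ge -1$, a space is \emph{$n$-acyclic} if it is non-empty and its reduced homology vanishes in degrees at most $n$.

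\begin{definition}
  \label{complementary}
  A regular CW complex $X$ is \emph{$k$-complementary $n$-acyclic} if the following holds for $0\le i\le k$. Whenever $\sigma_1,\ldots,\sigma_i$ are pairwise disjoint faces whose dimensions add up to $l\le n+1$, the complex $X(\sigma_1,\ldots,\sigma_i)$ is $(n-l)$-acyclic.
\end{definition}

Here is the theorem that we prove.

\begin{theorem}[{\cite[Theorem 1.4]{HKTT}}]
  \label{main}
  Let $r$ be a prime power, and let $X$ be an $(r-1)$-complementary $(d(r-1)-1)$-acyclic regular CW complex. Then every continuous map $f\colon X\to\R^d$ satisfies $f(\sigma_1)\cap\cdots\cap f(\sigma_r)\ne\emptyset$ for some pairwise disjoint faces $\sigma_1,\ldots,\sigma_r$ of $X$.
\end{theorem}

The hypothesis holds for all simplicial $((d+1)(r-1)-1)$-spheres \cite[Proposition 2.3]{HKTT}. In particular, the boundary of a simplex gives back the topological Tverberg theorem.

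The original proof has two steps. One shows that the discretized configuration space $\Conf_r(X)$ is $(d(r-1)-1)$-acyclic, by means of a homotopy colimit and a spectral sequence. The other excludes an equivariant map from such a space to a sphere, by means of the Borel construction, the Serre spectral sequence and the localization theorem. The simplest earlier proof known to us is that of Karasev and Skopenkov \cite{KS}, written for finite simplicial complexes. In the first step, they drop the homotopy colimit and keep the spectral sequence. For the second step, they quote Volovikov's lemma \cite{V}, whose proof rests on the equivariant machinery just listed. For spheres of representations, that lemma can also be proved with characteristic classes, as in Sarkaria \cite{S}.

We keep the two steps, which go back to \cite{BSS}, and reduce each of them to a short calculation with chains. In Section \ref{group action}, we take coefficients in the field with $r=p^m$ elements and use a single element $t$ of the group algebra of $(\Z/p)^m$. Although the action on the sphere need not be free, $t$ acts on its chains just as $g-1$ would for a generator $g$ of a \emph{free} $\Z/p$-action. So the elementary argument for primes applies unchanged. In Section \ref{configuration}, we forget one point of a configuration, whereas \cite{HKTT,KS} forget all points but one. The fibers are then the very complexes in Definition \ref{complementary}, and once the empty face is allowed, cycles can be filled by cancelling leading terms. The only topological tools are cellular homology and cellular approximation, and $X$ need not be finite or simplicial. A reader who grants Volovikov's lemma, as in \cite{KS}, needs only the argument of Section \ref{configuration}.

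The ingredients have the following sources. Proposition \ref{no map} is a special case of the result of \"{O}zaydin and Volovikov. The chains in its proof are classical for cyclic groups, where they come from Smith theory; compare \cite{W,HSSZ}. The unit $1+t$ generates a cyclic shifted subgroup in the sense of Dade \cite{D} and Carlson \cite{C}, and Adem \cite{A} used shifted subgroups to carry results over from free actions to general ones. Forgetting points is the idea of the Fadell--Neuwirth fibration \cite{FN}, and cancelling leading terms is the usual staircase argument for double complexes. Our contribution is to combine them into an elementary proof of Theorem \ref{main}. We are not aware of an earlier use of shifted subgroups for Tverberg type theorems.


\section{Group action}\label{group action}

This section proves the Borsuk--Ulam type statement that we need. Let $r=p^m$ for a prime $p$, and let $\F$ be the field with $r$ elements. From now on, chains, homology and acyclicity are taken over $\F$. By the universal coefficient theorem, this only weakens the hypothesis of Theorem \ref{main}. We write $C_*(Y)$ for the cellular chain complex of $Y$ and $\epsilon\colon C_0(Y)\to\F$ for the augmentation.

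Let $G=(\Z/p)^m$, written multiplicatively with generators $g_1,\ldots,g_m$. Choose a basis $\lambda_1,\ldots,\lambda_m$ of $\F$ over $\Z/p$, and put
\[
  t=\lambda_1(g_1-1)+\cdots+\lambda_m(g_m-1)\in\F[G].
\]
Since $\F[G]$ is commutative of characteristic $p$, we have $t^p=\sum_i\lambda_i^p(g_i^p-1)=0$.

Let $V$ be an $(n+1)$-dimensional orthogonal representation of $G$ with no non-zero fixed vector, and let $S$ be its unit sphere. We give $S$ the cell structure familiar from projective spaces and lens spaces \cite[Examples 2.42 and 2.43]{H}. Namely, split $V$ into irreducible summands $L_1\oplus\cdots\oplus L_s$. Each $L_i$ is $\R$ for $p=2$ and $\mathbb{C}$ for $p$ odd, and $g\in G$ acts on it by $\exp(2\pi\sqrt{-1}\chi_i(g)/p)$ for a non-zero homomorphism $\chi_i\colon G\to\Z/p$. Cut the unit sphere of $L_i$ into the $p$-th roots of unity and, for $p$ odd, the $p$ open arcs between them. Each of these pieces $e$ gives an open cell
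\[
  \{(v_1,\ldots,v_i,0,\ldots,0)\in S\mid v_i\ne 0,\ v_i/|v_i|\in e\}
\]
of dimension $\dim_\R(L_1\oplus\cdots\oplus L_{i-1})+\dim e$. Thus in each dimension $0,\ldots,n$, the sphere $S$ has exactly $p$ cells, and $G$ permutes them cyclically through one of the $\chi_i$.

\begin{lemma}
  \label{exact}
  On each $C_j(S)$, we have $\Ker t=\Img t^{p-1}$ and $\Ker t^{p-1}=\Img t$.
\end{lemma}

\begin{proof}
  Let $0\le j\le n$, and let $G$ permute the $j$-cells through $\chi\ne 0$. An element $g\in\Ker\chi$ multiplies each oriented $j$-cell by a sign, and this sign equals $1$ in $\F$ because $g^p=1$. Hence
  \[
    C_j(S)\cong\F[h]/(h^p-1)=\F[x]/(x^p)\qquad(x=h-1),
  \]
  where $g\in G$ acts as multiplication by $h^{\chi(g)}=(1+x)^{\chi(g)}$. So $t$ acts as multiplication by
  \[
    \sum_{i=1}^m\lambda_i\bigl((1+x)^{\chi(g_i)}-1\bigr)=\Bigl(\sum_{i=1}^m\chi(g_i)\lambda_i\Bigr)x+(\text{higher terms}).
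  \]
  The coefficient of $x$ is non-zero because the $\lambda_i$ are linearly independent over $\Z/p$. Thus $t$ acts as a unit times $x$, and both equalities follow.
\end{proof}

With this lemma, we can argue as if $G$ were a cyclic group acting freely on $S$.

\begin{proposition}
  \label{no map}
  Let $Y$ be an $n$-acyclic CW complex with a $G$-action which permutes the cells freely. Then there is no $G$-map $Y\to S$.
\end{proposition}

\begin{proof}
  Suppose that $\phi\colon Y\to S$ is a $G$-map. We may assume that $\phi$ is cellular. Indeed, cellular approximation \cite[Theorem 4.8]{H} builds its homotopy cell by cell, and since $G$ permutes the cells of $Y$ freely and preserves the skeleta of $S$, we can build it on one cell of each orbit and translate by $G$.

  Put $t_j=t$ for $j$ odd and $t_j=t^{p-1}$ for $j$ even, so that $t_jt_{j-1}=0$ and $\epsilon t_j=0$. Starting with a vertex $c_0$ of $Y$, choose $c_j\in C_j(Y)$ successively such that
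  \[
    \partial c_j=t_jc_{j-1}\qquad(1\le j\le n+1).
  \]
  This is possible because $Y$ is $n$-acyclic and the right-hand side is a reduced cycle: $\epsilon(t_1c_0)=0$, and $\partial(t_jc_{j-1})=t_jt_{j-1}c_{j-2}=0$ for $j\ge 2$. The chains $a_j=\phi_*(c_j)$ then satisfy $\partial a_j=t_ja_{j-1}$. We show by downward induction that
  \begin{equation}
    \label{descent}
    a_j\in\Img t_j+\Img\partial\qquad(0\le j\le n+1).
  \end{equation}
  First, $a_{n+1}=0$ as $\dim S=n$. Next, if $j\ge 1$ and $a_j=t_jb+\partial b'$, then
  \[
    t_j(a_{j-1}-\partial b)=\partial(a_j-t_jb)=0,
  \]
  and so $a_{j-1}-\partial b\in\Img t_{j-1}$ by Lemma \ref{exact}. This proves \eqref{descent}. For $j=0$, it yields $\epsilon(a_0)=0$, which is absurd because $a_0$ is a vertex.
\end{proof}


\section{Discretized configuration space}\label{configuration}

This section shows that the discretized configuration space is acyclic in the required range, and deduces Theorem \ref{main}. For a regular CW complex $X$, the \emph{discretized configuration space} $\Conf_k(X)$, also known as the deleted product, is the CW complex whose faces are the products $\sigma=\sigma_1\times\cdots\times\sigma_k$ of pairwise disjoint faces of $X$. For such $\sigma$, we abbreviate $X(\sigma_1,\ldots,\sigma_k)$ to $X(\sigma)$.

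Let $\widetilde{C}_*(Y)$ denote the augmented chain complex of $Y$, in which the empty face $\emptyset$ is a generator of degree $-1$. Then $Y$ is $n$-acyclic if and only if every cycle of degree at most $n$ in $\widetilde{C}_*(Y)$ is a boundary. In degree $-1$, this says that $Y$ is non-empty.

\begin{proposition}
  \label{acyclic}
  Let $n\ge -1$. For every $k$-complementary $n$-acyclic regular CW complex $X$, the space $\Conf_{k+1}(X)$ is $n$-acyclic.
\end{proposition}

\begin{proof}
  For $k=0$, this is the hypothesis. Let $k\ge 1$. By induction, $B=\Conf_k(X)$ is $n$-acyclic. For a vertex $\sigma$ of $B$, the complex $X(\sigma)$ is non-empty, hence so is $\Conf_{k+1}(X)$. Consider
  \[
    A=\bigoplus_\sigma\sigma\otimes\widetilde{C}_*(X(\sigma))\subset C_*(B)\otimes\widetilde{C}_*(X),
  \]
  where $\sigma$ runs over the faces of $B$, each with a fixed orientation. This is a subcomplex, since $X(\sigma)\subset X(\tau)$ for $\tau\subset\sigma$. The elements $\sigma\otimes\emptyset$ span a copy of $C_*(B)$ in $A$ with degrees lowered by one, and the quotient is $C_*(\Conf_{k+1}(X))$. So there is an exact sequence
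  \[
    H_q(A)\to H_q(\Conf_{k+1}(X))\to H_q(B).
  \]
  As $B$ has the homology of a point in degrees at most $n$, it suffices to prove that $H_q(A)=0$ for $q\le n$.

  Let $z=\sum\sigma\otimes z_\sigma$ be a non-zero cycle of degree $q\le n$ in $A$, written as a finite sum with all $z_\sigma\ne 0$. Let $l$ be the largest dimension of a face $\sigma$ in this sum, so that $l\le q+1\le n+1$. If $\dim\sigma=l$, then the $\sigma$-component of $\partial z=0$ reads $\partial z_\sigma=0$. Since $z_\sigma$ has degree $q-l$ and $X(\sigma)$ is $(n-l)$-acyclic, we have $z_\sigma=\partial y_\sigma$ for some $y_\sigma\in\widetilde{C}_*(X(\sigma))$. Then
  \[
    z-(-1)^l\,\partial\sum_{\dim\sigma=l}\sigma\otimes y_\sigma
  \]
  is a cycle homologous to $z$ in $A$ which involves only faces of $B$ of dimension less than $l$. After at most $l+1$ such steps we reach $0$, and so $z$ is a boundary.
\end{proof}

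It remains to put the two propositions together.

\begin{proof}
  [Proof of Theorem \ref{main}]
  Let $n=d(r-1)-1$, and index the coordinates of $\Conf_r(X)$ and $(\R^d)^r$ by the $r$ elements of $G$. Then $G$ acts on both spaces by translating the indices. It permutes the cells of $\Conf_r(X)$ freely, because the factors of a cell are distinct. The representation
  \[
    V=\Bigl\{(y_g)_{g\in G}\in(\R^d)^r\Bigm|\sum_{g\in G}y_g=0\Bigr\}
  \]
  has dimension $n+1$ and no non-zero fixed vector, and there is a $G$-map
  \[
    F\colon\Conf_r(X)\to V,\quad(x_g)_{g\in G}\mapsto\Bigl(f(x_g)-\frac{1}{r}\sum_{h\in G}f(x_h)\Bigr)_{g\in G}.
  \]
  By Proposition \ref{acyclic}, $\Conf_r(X)$ is $n$-acyclic. So $F$ vanishes at some point $(x_g)_{g\in G}$, for otherwise $F/|F|$ would contradict Proposition \ref{no map}. The $r$ points $x_g$ lie in pairwise disjoint faces of $X$ and have the same image under $f$, as required.
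\end{proof}


\end{document}
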